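\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\cH{{\mathcal H}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\lex{{\mathrm{ex}_{<}'}}
\newcommand\ex{{\mathrm{ex}}}
\newcommand\imb{{\mathrm{imb}}}
\newcommand\can{{\mathrm{can}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title[The error term for edge-ordered graphs]{The error term in the Erd\H os-Stone-Simonovits theorem for edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer proved that a family of edge-ordered graphs of order chromatic number $r+1$ has Tur\'an number $t_r(n)+o(n^2)$, where $t_r(n)$ is the size of the Tur\'an graph. We replace the error term by $n^{2-1/q}2^{O(\sqrt{\log n})}$, where $q$ is a parameter of the family that we call its \emph{width}. For every $r$ and $q$ there are families for which this exponent is attained.

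In particular, the error term is $n2^{O(\sqrt{\log n})}$ for every edge-ordered forest of finite order chromatic number. Kucheriya and Tardos proved this for order chromatic number two. We also characterize the finite families with an almost linear error term, and obtain a K\H ov\'ari-S\'os-Tur\'an-type theorem for edge-ordered graphs.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{edge-ordered graph} is a finite simple graph together with a linear order of its edges, which we usually specify by an injective labeling $L$ of the edges with real numbers. It \emph{contains} an edge-ordered graph $H$ if $H$ has an order-preserving embedding in it, and it \emph{avoids} $H$ otherwise. Let $\cH$ be a family of edge-ordered graphs, each having at least one edge. The \emph{Tur\'an number} $\lex(n,\cH)$ is the largest size of an $n$-vertex edge-ordered graph that avoids all members of $\cH$.

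A simple graph \emph{cannot avoid} $\cH$ if each of its edge-orderings contains a member of $\cH$. The least chromatic number of such a graph is the \emph{order chromatic number} $\chi_<'(\cH)$. If there is no such graph, then $\chi_<'(\cH)=\infty$ and $\lex(n,\cH)=\binom n2$. The remaining case is covered by the following theorem, in which $t_r(n)$ is the number of edges of the $r$-partite Tur\'an graph on $n$ vertices.

\begin{theorem}[Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos, Vizer, \cite{GMNPTV}]\label{ess}
If $\chi_<'(\cH)=r+1<\infty$, then $\lex(n,\cH)=t_r(n)+o(n^2)$.
\end{theorem}

In this paper we study the size of the error term $\lex(n,\cH)-t_r(n)$.

\medskip
\textbf{Notation.} We write $[m]=\{1,\dots,m\}$, and $\log$ has base two. The complete $k$-partite graph with classes of size $M$ is denoted by $K_{k\times M}$. We obtain $K_{s,t}^\can$ by ordering the edges $x_iy_j$ ($i\in[s]$, $j\in[t]$) of $K_{s,t}$ according to the lexicographic order of the pairs $(i,j)$. Implied constants may depend on the forbidden family.

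\subsection{History}

The proof of Theorem~\ref{ess} uses the inequality $\lex(n,\cH)\le\ex(n,F)$ for a graph $F$ that cannot avoid $\cH$. With classical estimates this gives an error term $O(n^{2-\varepsilon})$, where $\varepsilon$ depends on the Ramsey-type graph $F$. This method can miss the right exponent whatever $F$ is. For example, some edge-ordered paths have Tur\'an number $\Theta(n\log n)$, see \cite{GMNPTV}. A graph $F$ that cannot avoid such a path must contain a cycle, so $\ex(n,F)=\Omega(n^{1+c})$ for some $c>0$.

Gerbner, Hama Karim and Kucheriya \cite{GHK} proved stability and supersaturation versions of Theorem~\ref{ess}, and an exact result in the edge-critical case. Most other later work concerns $r=1$. Kucheriya and Tardos \cite{KT} proved that edge-ordered forests of order chromatic number two have Tur\'an number $n2^{O(\sqrt{\log n})}$. Janzer, Janzer, Methuku and Tardos \cite{JJMT} showed that this bound is optimal, and that $\lex(n,K_{2,2}^\can)=\Theta(n^{3/2})$. Recently Gishboliner and Li \cite{GL} proved an almost linear bound for all acyclic 0-1 matrices. Edge-ordered forests, and even paths, can have a finite order chromatic number above two \cite{GMNPTV}. We know of no earlier general bound for these that improves on the method above.

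\subsection{Outline of the paper and main results}

In Section~\ref{sec:width} we define the \emph{width} $q$ of a family and state our main result, Theorem~\ref{main}:
$$\lex(n,\cH)\le t_r(n)+n^{2-1/q}\,2^{O(\sqrt{\log n})}.$$
In Section~\ref{sec:estimate} we bound the width in terms of more familiar parameters. It is at most $2\mu+1$ for graphs of cycle rank at most $\mu$, so the theorem of Kucheriya and Tardos extends to every finite order chromatic number. It is at most $2s-1$ for $K_{s,t}^\can$, however large $t$ is. In Section~\ref{sec:sharp} we show that the exponent in Theorem~\ref{main} cannot be lowered for any $r$ and $q$, and that a finite family has an almost linear error term if and only if its width is one.

Section~\ref{sec:tools} contains five lemmas, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}. We do not determine the exponent of the error term for every family. The remaining gaps are discussed in Section~\ref{sec:conc}.

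\section{The error term and the width of a family}\label{sec:width}

One can think of $K_{(r+1)\times M}$ as a complete $r$-partite graph with a bipartite graph added inside one class. As with the decomposition families of classical extremal graph theory, what matters is the part of a forbidden graph that falls inside this class.

Let the classes of $K_{(r+1)\times M}$ be $X=\{x_1,\dots,x_M\}$, $Y=\{y_1,\dots,y_M\}$ and $W_1,\dots,W_{r-1}$. An edge-ordering of this graph is \emph{lexicographic} if it orders the edges $x_iy_j$ as in $K_{M,M}^\can$. The other edges may be placed arbitrarily. To \emph{reverse} a vertex $x\in X$ means to exchange the positions of $xy_j$ and $xy_{M+1-j}$ in the edge-order, for all $j\le M/2$. The \emph{trace} of a subgraph is the graph on $X\cup Y$ formed by its edges between $X$ and $Y$.

A \emph{$q$-division} is a partition of $X$ into consecutive, possibly empty, intervals $X_1,\dots,X_q$, listed from left to right. A bipartite graph between subsets of $X$ and $Y$ \emph{fits} this division if it has a tree-decomposition in which every bag contains at most one vertex from each of $X_1,\dots,X_q,Y$. (A tree-decomposition is a tree whose nodes are vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree.) The graphs that fit the $1$-division are the forests.

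\begin{defn}\label{defwidth}
Let $\chi_<'(\cH)=r+1<\infty$. The \emph{width} of $\cH$ is the least positive integer $q$ for which there is an $M$ with the following property. For every lexicographic ordering of $K_{(r+1)\times M}$ and all signs $\epsilon_1,\dots,\epsilon_q\in\{+,-\}$ there is a $q$-division $X_1,\dots,X_q$ such that, after reversing the vertices in the intervals $X_u$ with $\epsilon_u=-$, the ordering contains a copy of a member of $\cH$ whose trace fits this division.
\end{defn}

We will see shortly that the width is always finite.

\begin{theorem}\label{main}
If $\chi_<'(\cH)=r+1<\infty$ and $\cH$ has width $q$, then
$$t_r(n)\le\lex(n,\cH)\le t_r(n)+n^{2-1/q}\,2^{O(\sqrt{\log n})}.$$
\end{theorem}

\subsection{Estimating the width}\label{sec:estimate}

The \emph{cycle rank} of a graph is the least number of edges whose removal leaves a forest.

\begin{proposition}\label{estimate}
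Let $\chi_<'(\cH)=r+1<\infty$ and $k\ge1$.
\begin{enumerate}
\item Suppose that for some $M$ every lexicographic ordering of $K_{(r+1)\times M}$ contains a member of $\cH$ whose trace fits some $k$-division. Then $\cH$ has width at most $2k-1$.
\item A trace with at most $k$ non-isolated vertices in $X$ fits some $k$-division.
\item A trace of cycle rank at most $\mu$ fits some $(\mu+1)$-division.
\end{enumerate}
\end{proposition}

\begin{proof}
Among any $2k-1$ signs some $k$ are equal. If these are negative, reverse all of $X$. After renumbering $Y$ backwards, the ordering is again lexicographic. Now take the $k$-division provided by the assumption, put its intervals in the $k$ chosen positions, and leave the other intervals empty. This proves part 1.

For part 2 put the non-isolated vertices of $X$ in distinct intervals. For each $y\in Y$ form a bag consisting of $y$ and all these vertices, arrange these bags in a path, and attach a singleton bag for each remaining vertex.

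For part 3 we show, by induction on the number of vertices, that a bipartite graph $F$ of cycle rank $\mu$ fits a division made by at most $\mu$ cuts. Single vertices and edges need no cuts, and additional cuts do no harm. If $F$ has several blocks, then their cycle ranks add up to $\mu$. We make the cuts needed for all the blocks, and join their tree-decompositions through singleton bags for the cut vertices (distinct components are joined arbitrarily). If $F$ is $2$-connected, let $x$ be its first vertex in $X$. Then $F-x$ needs at most $\mu-1$ cuts. One more cut, right after $x$, makes $x$ the only vertex of $F$ in its interval, so we may add $x$ to every bag.
\end{proof}

For large $M$ the graph $K_{(r+1)\times M}$ cannot avoid $\cH$, so parts 1 and 2 show that the width is finite. They also bound it by $2v-3$ if all members of $\cH$ have at most $v$ vertices, and then the error term is $O(n^{2-1/(2v)})$. Parts 1 and 3 give an exponent that does not depend on the number of vertices.

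\begin{corollary}\label{cyclerank}
If $\chi_<'(\cH)=r+1<\infty$ and all members of $\cH$ have cycle rank at most $\mu$, then
$$\lex(n,\cH)\le t_r(n)+n^{2-1/(2\mu+1)}\,2^{O(\sqrt{\log n})}.$$
In particular, $\lex(n,H)\le t_r(n)+n2^{O(\sqrt{\log n})}$ for every edge-ordered forest $H$ with $\chi_<'(H)=r+1$.
\end{corollary}

Let $\mathcal K_{s,t}$ consist of the edge-ordered graphs obtained from $K_{s,t}^\can$ by reversing any set of the vertices $x_1,\dots,x_s$.

\begin{corollary}\label{kst}
For all $s$ and $t$ we have
$$\lex(n,K_{s,t}^\can)\le n^{2-1/(2s-1)+o(1)}\quad\text{and}\quad\lex(n,\mathcal K_{s,t})\le n^{2-1/s+o(1)}.$$
The second exponent is exact if $s\ge2$ and $t>(s-1)!$.
\end{corollary}

\begin{proof}
A large complete bipartite graph cannot avoid $K_{s,t}^\can$, see \cite{FG,GMNPTV}, so $r=1$ in both cases. The width of $K_{s,t}^\can$ is at most $2s-1$ by Proposition~\ref{estimate}. For $\mathcal K_{s,t}$, an $s$-division separating $x_1,\dots,x_s$ works for all choices of signs. Finally, Alon, R\'onyai and Szab\'o \cite{ARS} proved that $\ex(n,K_{s,t})=\Omega(n^{2-1/s})$ for $s\ge2$ and $t>(s-1)!$.
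\end{proof}

\subsection{How sharp is the bound?}\label{sec:sharp}

For $r=1$ and a single forbidden graph, the next theorem is the characterization of Kucheriya and Tardos \cite{KT}.

\begin{theorem}\label{dichotomy}
Let $\cH$ be a finite family with $\chi_<'(\cH)=r+1<\infty$. Suppose that for some $M$ every lexicographic ordering of $K_{(r+1)\times M}$ contains a member of $\cH$ whose trace is a forest. Then $\lex(n,\cH)\le t_r(n)+n2^{O(\sqrt{\log n})}$. If there is no such $M$, then $\lex(n,\cH)\ge t_r(n)+\Omega(n^{1+c})$ for some $c>0$.
\end{theorem}

\begin{proof}
The condition says precisely that the width is one, so the upper bound follows from Theorem~\ref{main}. If the condition fails, take a lexicographic ordering of $K_{(r+1)\times n}$ in which the trace of every copy of a member of $\cH$ contains a cycle. Let $v$ be the largest number of vertices in a member. The standard deletion argument gives a bipartite graph on $\lceil n/r\rceil$ vertices with $\Omega(n^{1+1/v})$ edges and girth greater than $v$. Add it inside the largest class of the Tur\'an graph. Embed the result in $K_{(r+1)\times n}$, sending the two sides of the added graph to $X$ and $Y$ and the other classes to the sets $W_i$. The induced edge-order avoids $\cH$.
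\end{proof}

\begin{proposition}\label{sharp}
Let $r\ge1$. Among the finite families of order chromatic number $r+1$ there is
\begin{enumerate}
\item for every $q\ge2$, one of width $q$ with error term $\Omega(n^{2-1/q})$;
\item for every $C$, one of width $1$ with error term $\Omega(n2^{C\sqrt{\log n}})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_1,\dots,V_r$ be the classes of the Tur\'an graph. In both parts we add a graph $G_1$ inside $V_1$.

For part 1 take all edge-orderings of the complete $(r+1)$-partite graph $K_{q,t,\dots,t}$, where $t>q!$. This family has width at most $q$, as in Corollary~\ref{kst}. Let $G_1$ be a $K_{q,t}$-free graph with $\Omega(n^{2-1/q})$ edges \cite{ARS}. Each of $V_2,\dots,V_r$ can meet only one class of a copy of $K_{q,t,\dots,t}$. So two classes of such a copy would lie in $V_1$, which is impossible. By Theorem~\ref{main} the width is therefore exactly $q$.

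For part 2 we use the theorem of \cite{JJMT} that there is an edge-ordered tree $F_0$ with $\chi_<'(F_0)=2$ and $\lex(n,F_0)=\Omega(n2^{C\sqrt{\log n}})$. Choose $s$ such that $K_{s,s}$ cannot avoid $F_0$. Obtain $F$ by adding $s$ isolated edges to $F_0$, larger than all its edges. Then $K_{2s,2s}^\can$ contains $F$. Join $F$ completely to a copy of $K_{(r-1)\times s}$ with classes $Z_1,\dots,Z_{r-1}$, and let $\cH$ consist of all edge-orderings of the result that extend the order of $F$. This family has order chromatic number $r+1$ and width one.

Let $G_1$ be an extremal graph for $F_0$, so that it has no $K_{s,s}$, and extend its edge-order arbitrarily. Suppose that we get a copy of a member of $\cH$, and that in it $F$ meets $j$ of the sets $V_2,\dots,V_r$. Then $j\ge1$, as $G_1$ avoids $F$. Also, at least $j$ of the classes $Z_i$ lie in $V_1$. If $j\ge2$, two of them span a $K_{s,s}$ in $G_1$. If $j=1$, then every isolated edge of $F$ has an end in $V_1$, and these ends form a $K_{s,s}$ with one class $Z_i$. Both cases are impossible.
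\end{proof}

\section{Auxiliary results}\label{sec:tools}

\subsection{Reduction to a bipartite graph}

The first lemma is a routine application of the stability method \cite{S}.

\begin{lemma}\label{link}
For all $r$ and $M$ there is a $C$ with the following property. If an $n$-vertex graph has $t_r(n)+\sigma$ edges, where $\sigma\ge Cn$, and has no $K_{(r+1)\times M}$, then it contains a $K_{(r-1)\times M}$ whose common neighborhood spans at least $\sigma/(4r)$ edges.
\end{lemma}

\begin{proof}
For $r=1$ the subgraph is empty and there is nothing to prove. Let $r\ge2$ and $\gamma=1/(32r^2M)$. As long as possible, delete a vertex of degree less than $t_r(n')-t_r(n'-1)=\lfloor(1-1/r)n'\rfloor$, where $n'$ is the current number of vertices. At least $t_r(n')+\sigma$ edges remain at the end, so $n'\to\infty$ as $C\to\infty$. The $o(\cdot)$ notation below refers to this limit.

Take a partition $V_1,\dots,V_r$ with the fewest edges inside the classes. There are at least $\sigma$ such edges, and by the Erd\H os-Simonovits stability theorem \cite{S} there are $o(n'^2)$ of them. Hence $|V_i|=n'/r+o(n')$, and $o(n'^2)$ pairs from distinct classes are non-adjacent.

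Call a vertex \emph{exceptional} if it has at least $\gamma n'$ neighbors in its own class. By the choice of the partition it then has at least $\gamma n'$ neighbors in every class. So its neighborhood contains at least $(\gamma n')^{rM}/2$ labeled copies of $K_{r\times M}$. Each copy has fewer than $M$ common neighbors, so there are at most $2M\gamma^{-rM}$ exceptional vertices. For large $C$ some class, say $V_1$, therefore spans at least $\sigma/(2r)$ edges with no exceptional end.

Each end of such an edge is non-adjacent to at most $2\gamma n'$ vertices outside $V_1$. Choose $M$ random vertices from each of $V_2,\dots,V_r$. With probability at least $1-8r^2M\gamma-o(1)\ge1/2$ they form a $K_{(r-1)\times M}$ joined to both ends of the edge. Averaging finishes the proof.
\end{proof}

The next lemma decides which side of a bipartite graph will play the role of $X$. From now on intervals of reals are half-open, of the form $[\alpha,\beta)$, unless stated otherwise.

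\begin{lemma}\label{cells}
Let $\Gamma$ be a bipartite graph with at most $n$ vertices and with $e$ edges, labeled by distinct integers from $[0,2^\ell)$. Let $2\le\theta\le e/(2n)$. We can name the two sides $A$ and $B$, partition $[0,2^\ell)$ into intervals of equal integer length, called \emph{cells}, and choose a set $E$ of at least $e/(4\ell)$ edges such that the following hold.
\begin{enumerate}
\item For every $b\in B$ and every cell $J$, fewer than $\theta$ edges of $E$ at $b$ have their label in $J$.
\item There are at most $2e/\theta$ pairs $(a,J)$ such that $a\in A$ and some edge of $E$ at $a$ has its label in the cell $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals of level $j$ are obtained by cutting $[0,2^\ell)$ into $2^j$ equal parts. At least $e/2$ edges $f$ have both ends of degree at least $\theta$. For an end $v$ of such an edge, let $j_v(f)\in[\ell]$ be the least $j$ for which the level $j$ interval containing $L(f)$ contains the labels of fewer than $\theta$ edges of $\Gamma$ at $v$. By the pigeonhole principle there are a side $A$, a level $j$ and a set $E$ of at least $e/(4\ell)$ edges $ab$, with $a\in A$, satisfying $j=j_a(ab)\ge j_b(ab)$.

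Let the cells be the level $j$ intervals. Part 1 holds because $j\ge j_b(ab)$. For a pair $(a,J)$ as in part 2, the level $j-1$ interval containing $J$ contains at least $\theta$ labels of edges at $a$. So $a$ occurs in at most $2\deg(a)/\theta$ such pairs.
\end{proof}

\subsection{Homogeneous sets and forks}

A set of points in $\mathbb R^d$ is \emph{homogeneous} if the relative order of the $2d$ numbers $p_1,\dots,p_d,p'_1,\dots,p'_d$ is the same for all pairs $p,p'$ of its points with $p_1<p_1'$. This order is the \emph{pattern} of the set.

\begin{lemma}\label{homog}
Let $P$ be a set of $k^{2^{d^2}}$ points in $\mathbb R^d$. Suppose that all $d|P|$ coordinates are distinct and that the $d$ coordinates are in the same relative order in every point. Then $P$ has a homogeneous subset of size $k$.
\end{lemma}

\begin{proof}
We pass to a subset at most $d^2$ times, each time keeping at least the square root of the number of points. First, by the Erd\H os-Szekeres theorem, we make every coordinate a monotone function of the first. Next take two coordinates $c,c'$ with $p_c<p_{c'}$, and consider the closed intervals $[p_c,p_{c'}]$. By Dilworth's theorem we can make these pairwise disjoint or pairwise intersecting. In the first case, for $p\ne p'$ we have $p_c<p'_{c'}$ if and only if $p_c<p'_c$. In the second case $p_c<p'_{c'}$ always holds.
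\end{proof}

The next two lemmas are close in spirit to the work of Gishboliner and Li \cite{GL}, who split neighborhoods along nested intervals and use the chain rule for entropy to find a balanced level. Nested intervals also appear in \cite{KTTW}. Our version handles several coordinates and several directions at once.

Fix integers $z,h\ge2$ and $N\ge1$. For $0\le j\le N$, the \emph{basic intervals} of level $j$ are obtained by cutting $[0,z^N)$ into $z^j$ equal parts. If $j<N$, each has $z$ \emph{children} of level $j+1$.

A \emph{fork} in dimension $d$ consists, for each coordinate $c\in[d]$, of a basic interval $I_c$ of level less than $N$ and of $h$ disjoint non-empty intervals $I_{c,1},\dots,I_{c,h}$, each a union of children of $I_c$. Its $i$-th \emph{branch} is the box $\prod_cI_{c,i}$. We number the branches so that $I_{1,1}<\dots<I_{1,h}$. The \emph{type} of the fork records the levels of the intervals $I_c$ and the positions of the intervals $I_{c,i}$ relative to $I_c$. There are at most $(Nz^{2h})^d$ types. We will repeatedly use the following observation.
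\begin{equation}\label{rigid}
\parbox{0.85\textwidth}{The intervals of a fork in coordinate $c$ are determined by its type and by the $c$-th coordinate of any one point in any of its branches.}
\end{equation}

A \emph{fork tree} of depth $0$ is a single point, which is its only leaf. A fork tree of depth $m$ consists of a fork and, for each branch, a fork tree of depth $m-1$ with all its leaves in that branch. We regard it as a complete $h$-ary tree whose inner nodes are forks. The forks above any leaf have distinct types. Indeed, two of the same type would coincide by (\ref{rigid}), but the leaves below the lower one lie in a single branch of the upper one.

\begin{lemma}\label{forktree}
Let $R=2(4dh+1)^d$. Let $P$ be a set of at least $R^{dN+m}$ integer points in $[0,z^N)^d$, any two of which differ in every coordinate. Then there is a fork tree of depth $m$ with its leaves in $P$.
\end{lemma}

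\begin{proof}
We prove the conclusion whenever $P$ lies in a product of basic intervals $I_c$ of levels $j_c$ and $|P|\ge R^{m+\sum_c(N-j_c)}$, by induction on this exponent. The case $m=0$ is trivial. If $m\ge1$, then $|P|\ge2$, so $j_c<N$ for all $c$. If a child of some $I_c$ contains the $c$-th coordinate of at least $|P|/R$ points, apply induction to these points.

Otherwise let $g=4dh$. Going from left to right, group the children of each $I_c$ into at most $g+1$ intervals, each containing the $c$-th coordinate of at most $2|P|/g$ points. The products of these intervals form at most $(g+1)^d$ boxes. We greedily choose $h$ of them, disjoint in every coordinate and containing at least $|P|/R$ points each. This is possible because at each step at most $dh\cdot2|P|/g=|P|/2$ points lie in boxes that share an interval with a chosen box. The chosen boxes are the branches of a fork. We finish by applying induction, with $m-1$ in place of $m$, to the points in each branch.
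\end{proof}

\subsection{Moving in several trees}

\begin{lemma}\label{moves}
For all $q,\nu\ge1$ and $h\ge2$ there is a constant $C_1$ with the following property. Let $\cS$ be a non-empty finite set, and let $\cT_0,\dots,\cT_q$ be families of complete $h$-ary trees of depth $m$. Suppose that within each family all leaves are distinct elements of $\cS$, and that at least half of the elements of $\cS$ are leaves in all the families. In each family give every inner node one of at most $T$ types, so that the nodes above any leaf have distinct types.

If $T\ge2$ and $m\ge C_1\log T$, then there are types $\tau_0,\dots,\tau_q$ and sets $\cS\supseteq\cS_0\supseteq\dots\supseteq\cS_\nu\ne\emptyset$ such that the following hold for every $u\in\{0,\dots,q\}$.
\begin{enumerate}
\item Every $S\in\cS_0$ lies below a node of type $\tau_u$ in $\cT_u$.
\item If $S\in\cS_{i+1}$, then each of the $h$ subtrees of this node has a leaf in $\cS_i$.
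\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of tuples $(S,\tau_0,\dots,\tau_q)$ such that for every $u$ the element $S$ lies below a node of type $\tau_u$ in $\cT_u$. Then $|\Omega|\ge m^{q+1}|\cS|/2$. Two tuples are in the same \emph{$u$-group} if they have the same $q+1$ types and their elements lie below the same node of type $\tau_u$ in $\cT_u$. The subtrees of this node split the group $Q$ into \emph{parts} $Q_1,\dots,Q_h$. Put $\imb(Q)=|Q|-h\min_i|Q_i|$. We first show that for every $u$
\begin{equation}\label{imbalance}
\sum_{u\text{-groups }Q}\imb(Q)\le\eta|\Omega|,\qquad\text{where }\eta=h\sqrt{\frac{\ln(2T^q)}{2m}}.
\end{equation}

Fix a tree in $\cT_u$ and the $q$ types $\tau_{u'}$, $u'\ne u$. Let $Z$ be the set of leaves of this tree that lie below nodes of these types in the other families, and assume $Z\ne\emptyset$. The corresponding $u$-groups $Q$ are given by the inner nodes of the tree that lie above an element of $Z$, so their sizes add up to $m|Z|$. Let $\delta_Q$ be $\ln h$ minus the entropy, in natural units, of the distribution $(|Q_i|/|Q|)_{i\in[h]}$. The chain rule, applied to the path from the root to a uniform random element of $Z$, gives
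$$\sum_Q|Q|\delta_Q=|Z|\ln(h^m/|Z|).$$
By Pinsker's inequality $\imb(Q)\le h|Q|\sqrt{\delta_Q/2}$. So the Cauchy-Schwarz inequality yields
$$\sum_Q\imb(Q)\le h\sqrt{m/2}\;|Z|\sqrt{\ln(h^m/|Z|)}.$$
Now sum over the choices of the tree and the types. There are at most $T^q|\cS|/h^m$ choices, and the sizes of the sets $Z$ add up to $|\Omega|/m\ge|\cS|/2$. Hence the average of $h^m/|Z|$, with weights proportional to $|Z|$, is at most $2T^q$. As $\sqrt{\ln x}$ is concave and increasing for $x\ge1$, inequality (\ref{imbalance}) follows.

Let $\Omega_0=\Omega$. Obtain $\Omega_{i+1}$ from $\Omega_i$ by deleting, for all $u$, every $u$-group that has a part disjoint from $\Omega_i$. Such a group satisfies $|Q|\le\imb(Q)+h|Q\setminus\Omega_i|$. Since the $u$-groups are disjoint for each $u$, we get
$$|\Omega\setminus\Omega_{i+1}|\le|\Omega\setminus\Omega_i|+(q+1)\bigl(\eta|\Omega|+h|\Omega\setminus\Omega_i|\bigr).$$
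By induction $|\Omega\setminus\Omega_i|\le\beta^i\eta|\Omega|$, where $\beta=(q+1)(h+1)+1$. If $C_1$ is large enough, then $\beta^\nu\eta<1$, so $\Omega_\nu$ is non-empty. Take the types of one of its tuples and put $\cS_i=\{S:(S,\tau_0,\dots,\tau_q)\in\Omega_i\}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The lower bound holds because the Tur\'an graph can avoid $\cH$. For the upper bound we find a family of stars with $q$ leaves in which we can change the center or any one leaf, while controlling where the new labels fall. From this family we read off a lexicographic ordering of $K_{(r+1)\times M}$. The host graph does not contain this ordering. We show, however, that after suitable reversals it contains every subgraph whose trace fits the corresponding division.

\subsection{Parameters}

Let $M$ be as in Definition~\ref{defwidth}. Define the constants
$$\kappa=(r-1)M+2,\quad d=q+\kappa-1,\quad h_0=((q+1)\kappa M)^2,\quad h=h_0^{2^q},\quad\nu=2M,$$
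and let $R$ and $C_1$ be given by Lemmas~\ref{forktree} and \ref{moves}. We may assume that $n$ is large. Put
$$z=2^{\lceil\sqrt{\log n}\rceil},\quad N=2\lceil\sqrt{\log n}\rceil,\quad T=(Nz^{2h})^d,\quad m=\lceil C_1\log T\rceil,$$
$$\ell=\lceil2\log n\rceil,\quad\Lambda=R^{dN+m},\quad D=(q\Lambda)^{2^{\kappa^2}},\quad\Delta=16\ell D^2.$$
Then $z^N\ge n^2$ and $m=O(\sqrt{\log n})$. So $\ell$, $\Lambda$, $D$ and $\Delta$ are all $2^{O(\sqrt{\log n})}$.

Let $C$ be a large constant. Suppose for a contradiction that an $n$-vertex edge-ordered graph $G$ avoids $\cH$ and has at least $t_r(n)+n^{2-1/q}2^{2C\sqrt{\log n}}$ edges. For some constant $M'\ge M$ the graph $K_{(r+1)\times M'}$ cannot avoid $\cH$, so it is not a subgraph of $G$. By Lemma~\ref{link} we find a $K_{(r-1)\times M}$ in $G$, with classes $W_1,\dots,W_{r-1}$, whose common neighborhood spans a constant fraction of the excess over $t_r(n)$.

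Add an auxiliary vertex $w_0$ adjacent to all vertices of $G$, and let $W=\{w_0\}\cup W_1\cup\dots\cup W_{r-1}$. Let $L$ be a labeling of all edges by distinct integers from $[0,n^2)$ that agrees with the edge-order of $G$. The vertex $w_0$ only serves to tell other vertices apart, and will not be part of the copy that we find.

Take a bipartite subgraph with at least half of the edges in the common neighborhood. The \emph{color} of its edge $ab$, where $a$ is on the first side, is the relative order of the labels
$$L(ab),\quad L(aw),\quad L(bw)\quad(w\in W),\qquad L(f)\quad(f\text{ an edge inside }W).$$
The number of colors is bounded. So some color class is a bipartite graph $\Gamma$ with
\begin{equation}\label{size}
e\ge n^{2-1/q}2^{C\sqrt{\log n}}
\end{equation}
edges. Apply Lemma~\ref{cells} to $\Gamma$ with $\theta=\lfloor e/(n\Delta)\rfloor\ge2$, obtaining $A$, $B$, $E$ and the cells. Number the cells $0,1,2,\dots$ from left to right. The \emph{segment} of an edge $ab\in E$, $a\in A$, is the pair formed by $a$ and the cell containing $L(ab)$. There are at most $2e/\theta\le4n\Delta$ segments.

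\subsection{A family of stars}

With an edge $ab\in E$ we associate the point
$$\mathbf p(ab)=\bigl(L(ab),(L(aw))_{w\in W}\bigr)\in\mathbb R^\kappa.$$
We index its first coordinate by $*$ and the others by $W$. Let $\bar{\mathbf p}(ab)$ be obtained by replacing the first coordinate with the number of its cell. This point depends only on the segment of $ab$.

A \emph{cluster} at $b\in B$ consists of sets $E_1,\dots,E_q$ of edges of $E$ at $b$ with these properties:
\begin{itemize}
\item all their labels lie in distinct cells, and all edges in $E_u$ precede all edges in $E_{u+1}$;
\item the set $\mathbf p(E_1\cup\dots\cup E_q)$ is homogeneous;
\item each $\bar{\mathbf p}(E_u)$ is the set of leaves of a specified fork tree of depth $m$.
\end{itemize}
The \emph{stars} of the cluster are the sets $\{a_1b,\dots,a_qb\}$ with $a_ub\in E_u$. We call $b$ the center and $a_ub$ the $u$-th edge of such a star. Any $D$ edges of $E$ at $b$ with labels in distinct cells contain a cluster. To see this, choose $q\Lambda$ of them by Lemma~\ref{homog}, cut these into $q$ consecutive groups of size $\Lambda$, and apply Lemma~\ref{forktree} to each group.

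Take a maximal collection of clusters no two of which share a star. Let $d_b$ be the number of edges of $E$ at $b$. The vertices $b\in B$ with $d_b\ge e/(8\ell n)$ are incident to at least $e/(8\ell)$ edges of $E$. For such a vertex $d_b\ge2\theta D^2$. So by part 1 of Lemma~\ref{cells}, at least half of the $D$-sets of its edges in $E$ have their labels in distinct cells. By maximality, each of these $D$-sets contains a star of a chosen cluster. One star lies in at most a $(D/d_b)^q$ fraction of the $D$-sets, so the chosen clusters at $b$ have at least $(d_b/D)^q/2$ stars.

There are at most $(2\kappa)!$ patterns. Summing over $b$, we find a pattern $\rho$ such that the set $\cS$ of stars of the chosen clusters of pattern $\rho$ satisfies
\begin{equation}\label{stars}
|\cS|\ge\frac{n}{2(2\kappa)!}\left(\frac{e}{8\ell nD}\right)^q\ge2\Lambda(4n\Delta)^q.
\end{equation}
The last inequality follows from (\ref{size}) if $C$ is large enough. We discard all other clusters.

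We now define $q+1$ families of fork trees with leaves in $\cS$. Let $u\in[q]$. Fix a cluster and one edge from each of its sets $E_{u'}$, $u'\ne u$. The stars of the cluster that contain these edges correspond to the elements of $E_u$, so they inherit the fork tree of $E_u$. These trees form $\cT_u$, and every star in $\cS$ is a leaf of exactly one of them.

To define $\cT_0$ we use the counting idea of K\H ov\'ari, S\'os and Tur\'an \cite{KST}. Partition $\cS$ into at most $(4n\Delta)^q$ classes according to the sequence of the segments of the $q$ edges. Represent the star $\{a_1b,\dots,a_qb\}$ by the point
$$\bigl((L(a_ub))_{u\in[q]},\,(L(bw))_{w\in W}\bigr)\in\mathbb R^d.$$
Stars in the same class have distinct centers, so their points differ in every coordinate. Using Lemma~\ref{forktree}, remove leaf sets of fork trees of depth $m$ from each class until fewer than $\Lambda$ stars remain in it. These trees form $\cT_0$. By (\ref{stars}) they cover at least half of $\cS$.

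Apply Lemma~\ref{moves} and fix $S^*\in\cS_\nu$. The \emph{$u$-fork} of a star in $\cS_0$ is the unique fork of type $\tau_u$ above it in $\cT_u$. A \emph{$u$-move} replaces a star in $\cS_{i+1}$ by a star in $\cS_i$ below the same node of $\cT_u$, in a branch of our choice. Starting from $S^*$, we can make any sequence of at most $\nu$ moves. We call the stars so obtained \emph{reachable}. For $u\ge1$, a $u$-move changes only the $u$-th edge. A $0$-move may change the center, but keeps all $q$ segments.

\begin{claim}\label{invariant}
The following hold along any sequence of moves.
\begin{enumerate}
\item For $u\in[q]$ the intervals of the $u$-fork never change. Neither do the intervals of the $0$-fork in the coordinates $w\in W$.
\item The intervals of the $0$-fork in coordinate $u\in[q]$ change only in $u$-moves.
\item For $0\le u\le q$, the number of the branch of the $u$-fork that contains the star changes only in $u$-moves.
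\end{enumerate}
\end{claim}

\begin{proof}
A $u$-move keeps the $u$-fork. For $u\ge1$, all other moves keep the $u$-th segment, and hence the point representing the star in $\cT_u$. A $u'$-move with $u'\ge1$ keeps all coordinates of the point representing the star in $\cT_0$, except for coordinate $u'$. So parts 1 and 2 follow from (\ref{rigid}). Part 3 follows as well, since the branch can be read off from the coordinate $w_0$.
\end{proof}

\subsection{Slots}

The left-to-right order of the $h$ intervals of a $0$-fork in coordinate $u\in[q]$ depends only on $\tau_0$. Applying the Erd\H os-Szekeres theorem $q$ times, we find a set $U\subseteq[h]$ of size $h_0$ on which each of these $q$ orders is increasing or decreasing. We set $\epsilon_u=+$ or $\epsilon_u=-$ accordingly.

For $i\in U$ and $w\in W$, let $I_u(i,w)$ be the interval of branch $i$ of the $u$-fork of $S^*$ in coordinate $w$. For $u\ge1$, let $I_u(i,*)$ be the union of the cells whose numbers lie in the interval of this branch in the first coordinate. We say that these intervals \emph{belong} to $(u,i)$. For fixed $u$ and $c$, the $h_0$ intervals $I_u(i,c)$ are pairwise disjoint. So we have at most $(q+1)\kappa$ families of disjoint intervals.

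Two such families have at most $2h_0$ intersecting pairs, because of any two intersecting intervals one contains the left endpoint of the other. Choose independent uniform random $M$-subsets $U_0,\dots,U_q$ of $U$. Consider the intersecting pairs of intervals that belong to distinct $(u,i)$ and $(u',i')$ with $i\in U_u$ and $i'\in U_{u'}$. Their expected number is at most
$$\binom{(q+1)\kappa}2\cdot2h_0\cdot\left(\frac M{h_0}\right)^2<1.$$
Fix a choice with no such pair.

A \emph{slot} is a pair $\langle u,p\rangle$ with $0\le u\le q$ and $p\in[M]$. If $i$ is the $p$-th smallest element of $U_u$, we write $I\langle u,p;c\rangle=I_u(i,c)$, and we say that a reachable star \emph{occupies} this slot if it lies in branch $i$ of its $u$-fork. Intervals of distinct slots are disjoint. By Claim~\ref{invariant}, a reachable star $\{a_1b,\dots,a_qb\}$ satisfies, for all $w\in W$,
\begin{equation}\label{inslot}
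\begin{aligned}
&L(a_ub)\in I\langle u,p;*\rangle,\quad L(a_uw)\in I\langle u,p;w\rangle&&\text{if it occupies $\langle u,p\rangle$, $u\ge1$,}\\
&L(bw)\in I\langle0,p;w\rangle&&\text{if it occupies $\langle0,p\rangle$.}
\end{aligned}
\end{equation}

\begin{claim}\label{compare}
Let $u,u'\in[q]$.
\begin{enumerate}
\item If $(u,p)$ precedes $(u',p')$ lexicographically, then the order of $I\langle u,p;c\rangle$ and $I\langle u',p';c'\rangle$ depends only on $c$ and $c'$.
\item The order of $I\langle u,p;c\rangle$ and $I\langle0,p';w\rangle$ depends only on $c$ and $w$.
\end{enumerate}
\end{claim}

\begin{proof}
As the intervals are disjoint, it is enough to compare one point from each. In part 1, if $u<u'$, make two moves to reach a star occupying both slots, and take its $u$-th and $u'$-th edges. If $u=u'$, reach each slot by a single $u$-move from $S^*$, and take the $u$-th edges of the two stars. In both cases we get two edges $f,f'$ of the same cluster with $L(f)<L(f')$; in the second case this uses the numbering of the branches. By (\ref{inslot}) the intervals contain the coordinates $c$ and $c'$ of $\mathbf p(f)$ and $\mathbf p(f')$, respectively. Their order is given by $\rho$.

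In part 2, reach a star occupying both slots. The order is then given by the color of its $u$-th edge, and all edges of $\Gamma$ have the same color.
\end{proof}

\subsection{The embedding}

Let $b^*$ be the center of $S^*$. For $p\in[M]$, let $a^{(p)}b^*$ be the first edge of a star obtained from $S^*$ by one move to the slot $\langle1,p\rangle$. Let $b^{(p)}$ be the center of a star obtained from $S^*$ by one move to $\langle0,p\rangle$. We label $K_{(r+1)\times M}$, with classes $X,Y,W_1,\dots,W_{r-1}$, as follows:
\begin{gather*}
L'(x_pw)=L(a^{(p)}w),\qquad L'(y_pw)=L(b^{(p)}w),\qquad L'(ww')=L(ww'),\\
L'(x_py_{p'})=L(a^{(p)}b^*)+\frac{p'}{M+1}.
\end{gather*}
These labels are distinct. The ordering is lexicographic, since the integers $L(a^{(p)}b^*)$ increase with $p$.

Apply Definition~\ref{defwidth} to this ordering and the signs $\epsilon_1,\dots,\epsilon_q$. We obtain a division $X_1,\dots,X_q$ and, after the prescribed reversals, a copy $H$ of a member of $\cH$ whose trace fits the division. The reversals only permute the fractional parts of the labels $L'(x_py_{p'})$ for each $p$. We keep the name $L'$ for the new labeling. It remains to embed $H$ in $G$.

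Assign the slot $\langle u,p\rangle$ to the vertex $x_p\in X_u$, and the slot $\langle0,p\rangle$ to $y_p$. Take a tree-decomposition of the trace showing that it fits the division, and root it. Going away from the root, we attach a star to every bag. Start with the star of the parent bag, or with $S^*$ at the root. For each vertex of the bag that is not in the parent bag, make one move to the slot of that vertex. Each vertex of $X\cup Y$ causes only one move, so at most $2M=\nu$ moves are made on the way to any bag.

Distinct vertices of a bag use moves with distinct values of $u$. So by Claim~\ref{invariant}, the star of a bag occupies the slots of all vertices in the bag. Moreover, once $x\in X_u$ has been introduced, no $u$-move is made within the subtree of bags containing $x$. Hence the $u$-th edges of their stars have the same end in $A$, which we call $\varphi(x)$. Similarly, the stars of the bags containing $y\in Y$ have the same center $\varphi(y)$. Let $\varphi$ be the identity on $W_1\cup\dots\cup W_{r-1}$.

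The labels $L(\varphi(v)w_0)$, for $v\in X\cup Y$, lie in intervals of distinct slots, so $\varphi$ is injective. Every edge of the trace lies in a bag, and is mapped to an edge of the star of that bag. The other edges of $H$ are mapped to edges of $G$ by the choice of the sets $W_i$.

Finally, we check that $\varphi$ preserves the order of any two edges of $H$. Say that $x\in X$ \emph{owns} the edges $xw$ and $xy$, and that $y\in Y$ owns the edges $yw$. The edges inside $W$ have no owner.

\smallskip
\emph{Case 1: the two edges have distinct owners.} If an edge is owned by $y_p$, then its label under $L'$ and the label of its image lie in the same interval of the slot $\langle0,p\rangle$. If it is owned by $x_p\in X_u$, then these two labels lie in $I\langle1,p;c\rangle$ and $I\langle u,p;c\rangle$, respectively, for the same $c$. Here we use (\ref{inslot}) and the fact that all these intervals have integer endpoints. So the order is preserved if both owners are in $Y$. If exactly one is in $Y$, use part 2 of Claim~\ref{compare}. If both are in $X$, use part 1: as $X_1,\dots,X_q$ are consecutive intervals, the slot of $x_p$ increases lexicographically with $p$.

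\smallskip
\emph{Case 2: the edges are $xy_p$ and $xy_{p'}$, where $x\in X_u$ and $p<p'$.} By part 2 of Claim~\ref{invariant}, the stars of all bags containing $x$ have the same $0$-fork intervals in coordinate $u$. The labels of the two images lie in the intervals indexed by the $p$-th and the $p'$-th element of $U_0$. So the first image is the smaller one if and only if $\epsilon_u=+$. The same holds under $L'$, because $x$ was reversed if and only if $\epsilon_u=-$.

\smallskip
\emph{Case 3: all other pairs.} Now one of the edges lies inside $W$, or the two edges have the same owner and at most one of them is in the trace. Fractional parts do not affect such a comparison. Both under $L'$ and in $G$, it is a comparison between the same two entries in the list defining the color of an edge of $\Gamma$. As $\Gamma$ is monochromatic, the outcomes agree.

\smallskip
Thus $G$ contains $H$. This contradiction proves Theorem~\ref{main}. \qed

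\section{Concluding remarks}\label{sec:conc}

For width one, Theorem~\ref{dichotomy} and Proposition~\ref{sharp} show that our bound has the optimal form and that it covers every finite family with an almost linear error term. For larger width the exponent is optimal as a function of the width, but not for every individual family. For instance, Corollary~\ref{kst} gives the exponent $5/3$ for $K_{2,2}^\can$, while the true value is $3/2$ by \cite{JJMT}.

\subsection{Open problems}

\begin{itemize}
\item Is $\lex(n,K_{s,t}^\can)\le n^{2-1/s+o(1)}$ for all $s$ and $t$? Corollary~\ref{kst} proves this when vertices may be reversed. Otherwise, for large $t$, it leaves the exponent between $2-1/s$ and $2-1/(2s-1)$. More generally, does Theorem~\ref{main} remain true if only positive signs are considered in Definition~\ref{defwidth}? We could neither prove nor disprove this.

\item Is there an absolute constant $c>0$ such that the error term is $O(n^{2-c/k})$ for every $k$-degenerate edge-ordered graph of finite order chromatic number? Corollary~\ref{cyclerank} settles the case $k=1$. We do not know the answer even for the graphs $K_{s,2}^\can$.
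\end{itemize}

\end{document}
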